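\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{ese}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Localization and Aging for Random Walks\\ in Discontinuous Quasi-Periodic Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
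\maketitle

\begin{abstract}
We prove a limit theorem for the recurrent random walk on $\Z$ whose environment is obtained by sampling a discontinuous function along a rotation with uniformly distributed angle. Under a non-degeneracy condition, which holds for all step functions with two steps and for almost all the others, the walk exhibits Sinai localization. Its position, divided by a suitable continued fraction denominator, is asymptotically determined by the environment and has an explicit limiting distribution. We also find the aging function and, for step functions, the width of the localization window. The proof combines a description of the potential at the scale of one partial quotient with a renewal theorem of infinite mean for the heights of its barriers.
\end{abstract}

\section*{Introduction}
Ya.~Sinai \cite{Sinai82} discovered that a recurrent random walk in an independent random environment on $\Z$ is localized: to leading order, its position at a large time depends only on the environment. H.~Kesten \cite{Kesten86} computed the limiting distribution, A.~Golosov \cite{Golosov} showed that the localization window is bounded, and A.~Dembo, A.~Guionnet and O.~Zeitouni \cite{DGZ} proved aging. Quasi-periodic environments, obtained by sampling a function along the orbit of a rotation, behave differently. For a smooth function and a Diophantine angle the central limit theorem holds (S.~Alili \cite{Alili}, Sinai \cite{Sinai99}). For a Liouville angle and a generic smooth function there is no limit theorem (D.~Dolgopyat, B.~Fayad and M.~Saprykina \cite{DFS}).

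These results leave open the case of a typical angle and a function with jumps. It contains the direct analogue of a Bernoulli environment, in which the probability of stepping to the right is $p$ on one half of the circle and $1-p$ on the other. For functions of low regularity, J.-P.~Conze and Y.~Guivarc'h \cite{CG} studied stationary measures, and J.~Br\'emont \cite{Bremont} characterized the invariance principle. In the physics literature, F.~Igl\'oi, L.~Turban and H.~Rieger \cite{ITR} considered aperiodic environments and associated anomalous diffusion with logarithmic fluctuations of the potential, and motion of Sinai type with fluctuations of power size. In our case the fluctuations are barely more than logarithmic. For the indicator of an arc of rational length, B.~Borda \cite{Borda} showed that they have order $\log N\log\log N$ on $[0,N]$. To our knowledge, neither a limiting distribution nor localization was known for these walks.

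Our main result gives both. Let $q_k$ be the denominators and $a_k$ the partial quotients of the angle $\alpha$, which we take uniformly distributed, as in Kesten's theorem on discrepancy \cite{Kesten60}. We attach to each $q_k$ a barrier $G_k$, and we let $n_t$ be the first index at which the barrier exceeds $\log t$. We show that the position $X_t$, divided by $q_{n_t}$, has a limiting distribution, and that two independent walkers in one environment have the same position to leading order. For step functions their relative distance is $(\log t)^{-U}$, with $U$ asymptotically uniform on $(0,1)$. The same exponent $U$ determines how long the walker stays in its trap.

The cause of localization is that, although a typical partial quotient is small, the one selected by the renewal time $n_t$ is very large. Sinai and C.~Ulcigrai \cite{SU} proved a renewal theorem for $\log q_k$, whose increments have finite mean. The increments of $G_k$ have a tail of order $1/y$, and the model for our result is K.~B.~Erickson's theorem \cite{Erickson} for independent variables with such tails. Our increments depend on the entire past of the continued fraction, through the multiples $q_k\beta_j$ of the discontinuity points. We treat them by means of an approximate martingale and a conditional equidistribution estimate, which needs no Diophantine condition on the $\beta_j$.

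Section \ref{sec:prelim} defines the model and the limiting objects, and states the Main Theorem and the renewal theorem behind it. Section \ref{sec:barriers} estimates the barriers. In Section \ref{sec:reduction} we work in a fixed environment and show that one large partial quotient traps the walk. Section \ref{sec:proof} proves the renewal theorem and then deduces the Main Theorem. The equidistribution estimate is established in Appendix A.

\section{Preliminaries and Main Result}\label{sec:prelim}
\subsection{The Walk and its Potential}
Let $\T=\R/\Z$. We fix a right-continuous, piecewise absolutely continuous function $\varphi:\T\to\R$ with $\int\varphi=0$. It has $J\geq1$ distinct discontinuities $\beta_1,\dots,\beta_J$, with jumps $\sigma_j=\varphi(\beta_j)-\varphi(\beta_j-)\neq0$. We write $\beta=(\beta_1,\dots,\beta_J)\in\T^J$. Unless we say otherwise, the constants $C$ and those implied by $O(\cdot)$ and $\asymp$ depend only on $\varphi$.

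Given an irrational $\alpha\in(0,1)$ and $x\in\T$, let $(X_t)_{t\geq0}$ be the nearest-neighbour walk on $\Z$ with
\[
P(X_{t+1}=n+1\mid X_t=n)=\frac{1}{1+e^{\varphi(x+n\alpha)}}.
\]
Its law when started at $n$ is $P^n$, and $P=P^0$. The hitting time of $n$ is $T_n$. The condition $\int\varphi=0$ is the usual one for recurrence \cite{Alili}. Under the \emph{annealed} law $\PP$, the pair $(\alpha,x)$ is uniform on $(0,1)\times\T$ and, given $(\alpha,x)$, the processes $X$ and $X'$ are independent with law $P$.

The \emph{potential} is defined by $V(0)=0$ and $V(n)-V(n-1)=\varphi(x+n\alpha)$. The walk is that of the electrical network in which the edge $(n,n+1)$ has resistance $e^{V(n)}$. It is reversible with respect to $\mm(n)=e^{-V(n)}+e^{-V(n-1)}\asymp e^{-V(n)}$. For a finite set $I\subset\Z$ we define its resistance and its mass by
\[
R(I)=\sum_{n\in I}e^{V(n)},\qquad M(I)=\sum_{n\in I}e^{-V(n)}.
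\]
For $n_-<n<n_+$ we have the standard formulae (see \cite{LP}, Chapter 2)
\begin{equation}\label{eq:network}
P^n(T_{n_-}<T_{n_+})=\frac{R([n,n_+))}{R([n_-,n_+))},\qquad
P^n(X\text{ hits $n_+$ before returning to $n$})=\frac{1}{\mm(n)R([n,n_+))},
\end{equation}
and their mirror images.

\subsection{Continued Fractions, Barriers and the Renewal Time}
Let $\alpha=[a_1,a_2,\dots]$ have convergents $p_k/q_k$, with $q_{-1}=p_0=0$ and $q_0=1$. We use the following classical facts \cite{IK}. We have $q_k\geq2^{(k-1)/2}$ and
\begin{equation}\label{eq:A}
q_k\alpha-p_k=\frac{(-1)^k}{A_kq_k},\qquad\text{where}\quad a_{k+1}<A_k<a_{k+1}+2.
\end{equation}
Let $\F_k$ be the $\sigma$-algebra generated by $a_1,\dots,a_k$, and let $r_k=q_{k-1}/q_k=[a_k,\dots,a_1]$. Given $\F_k$, the tail $z=[a_{k+1},a_{k+2},\dots]$ has density
\begin{equation}\label{eq:density}
\frac{1+r_k}{(1+r_kz)^2},\qquad 0<z<1.
\end{equation}
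By L\'evy's theorem, $k^{-1}\log q_k\to\lambda:=\pi^2/(12\log2)$ almost surely.

Set $V_k(j)=\sum_{l=1}^j\varphi(lp_k/q_k)$. The \emph{$k$-th barrier} and the \emph{renewal time} are
\[
G_k=\log\sum_{0\leq i,j<q_k}e^{V_k(j)-V_k(i)},\qquad n_t=\min\{k:\ G_k>\log t\}.
\]
The barrier $G_k$ is $\F_k$-measurable, $G_0=0$, and $G_k\geq2\log q_k$ by the Cauchy--Schwarz inequality. Thus $n_t$ is finite, does not depend on $x$, and tends to infinity with $t$.

\subsection{Profiles}
For $\xi\in\T^J$ define the \emph{profile} $\Psi_\xi:\T\to\R$ and its \emph{height} by
\[
\Psi_\xi(u)=\frac12\sum_{j=1}^J\sigma_j\{u-\xi_j\}\big(1-\{u-\xi_j\}\big),\qquad
H(\xi)=\osc\Psi_\xi=\max\Psi_\xi-\min\Psi_\xi,
\]
where $\{\cdot\}$ is the fractional part. Both depend continuously on $\xi$.

Choose $p/q$ uniformly among the reduced fractions in $(0,1]$ with $q\leq Q$. As $Q\to\infty$, the law of $q\beta$ converges to a probability measure $\rho$ on $\T^J$. Indeed, M\"obius inversion shows that its Fourier coefficients tend to
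\begin{equation}\label{eq:rho}
\int e(\mathbf n\cdot\xi)\,\de\rho(\xi)=\frac{\pi^2}{6}\sum_{d\geq1:\ d\,\mathbf n\cdot\beta\in\Z}\frac{\mu(d)}{d^2},\qquad\mathbf n\in\Z^J,
\end{equation}
where $e(y)=e^{2\pi iy}$. If $\beta_i-\beta_j$ is irrational, then $\xi_i-\xi_j$ is uniform under $\rho$.

Since $\Psi_\xi'(u)=\sum_j\sigma_j(\frac12-\{u-\xi_j\})$, Parseval's identity and \eqref{eq:rho} give
\[
\iint\Psi_\xi'(u)^2\,\de u\,\de\rho(\xi)
=\frac1{12}\sum_{i,j}\sigma_i\sigma_j\sum_{n\geq1:\ n(\beta_i-\beta_j)\in\Z}\frac1{n^2}\sum_{d\mid n}\mu(d)
=\frac1{12}\sum_j\sigma_j^2.
\]
Hence $\int H\,\de\rho>0$, and we may define the size-biased probability measure $\rho^*=H\rho\big/\int H\,\de\rho$.

Call a continuous function on $\T$ \emph{non-degenerate} if it has finitely many points of local extremum, strict or not, and takes different values at them. Our hypothesis on $\varphi$ is:
\begin{itemize}
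\item[\textbf{(N)}] The profile $\Psi_\xi$ is non-degenerate for $\rho^*$-almost every $\xi$.
\end{itemize}

\begin{remark}
Condition (N) involves only the jumps of $\varphi$. It holds if $J=1$, when the profile is an arc of a parabola. It holds if $J=2$ and $\sigma_1=-\sigma_2$, when every non-constant profile is a tent. This covers all step functions with two steps.

For every $J\geq2$ and every $\beta$, (N) holds for almost every step function, that is, for Lebesgue-almost every $\sigma$ in the hyperplane $\sum\sigma_j=0$. Indeed, $\Psi_\xi$ is then piecewise linear with nodes $\xi_j$. If $\xi_i\neq\xi_j$, the linear form $\sigma\mapsto\Psi_\xi(\xi_i)-\Psi_\xi(\xi_j)$ is non-zero at the vector whose only non-zero entries are $\sigma_i=-\sigma_j=1$. So, for each $\xi$ and almost every $\sigma$, different nodes carry different values. Fubini's theorem with respect to $\rho$ gives the claim.
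\end{remark}

\subsection{Traps}
Let $f:\R\to\R$ be continuous and let $D>0$. A triple $z_-<b<z_+$ in $[-1,1]$, with $z_-<0<z_+$ and $b\neq0$, is a \emph{$D$-trap} of $f$ if the following hold.
\begin{itemize}
\item[(T1)] $f>f(b)$ on $[z_-,z_+]\smallsetminus\{b\}$.
\item[(T2)] $f<f(z_-)$ on $(z_-,b]$, $f<f(z_+)$ on $[b,z_+)$, and $f(z_\pm)>f(b)+D$.
\item[(T3)] If $b>0$, then $f(z')-f(z)<D$ whenever $z_-\leq z\leq z'\leq b$. If $b<0$, the same holds whenever $b\leq z'\leq z\leq z_+$.
\end{itemize}
Suppose that $f$ is $1$-periodic and non-degenerate, that $0$ is not a local extremum, and that $D<\osc f$ is not a difference of two locally extremal values. Then Sinai's refinement procedure \cite{Sinai82} produces a $D$-trap, as follows.

Start with the two consecutive global maxima surrounding $0$ and the global minimum between them. This triple satisfies (T1) and (T2). Suppose that (T3) fails and, say, $b>0$. Let $(z,z')$ be the lexicographically first pair maximizing $f(z')-f(z)$ over $z_-\leq z\leq z'\leq b$. Then $z_-<z<z'<b$, the point $z$ minimizes $f$ on $[z_-,z']$, and $z'$ maximizes $f$ on $[z,b]$. By our assumptions these extremizers are unique and $f(z')-f(z)>D$. Hence both $(z_-,z,z')$ and $(z',b,z_+)$ satisfy (T1) and (T2). Keep the triple surrounding $0$ and repeat. The procedure stops because there are finitely many local extrema. We denote by $b(f,D)$ the middle point of the final triple.

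\subsection{Main Result: Localization, Aging and a Renewal Theorem}
Let $\xi,\eps,u,W,U$ be independent random variables, where $\xi$ has law $\rho^*$, $\eps$ is a fair sign, $u$ is uniform on $\T$, and $W,U$ are uniform on $(0,1)$. Under (N), the variable
\begin{equation}\label{eq:B}
B=b\big(f,\,WH(\xi)\big),\qquad f(z)=\eps\big(\Psi_\xi(u+\eps z)-\Psi_\xi(u)\big),
\end{equation}
is almost surely well defined and non-zero. We write $\Rightarrow$ for convergence in distribution. A family $Z_t$ is \emph{tight} if $\lim_{L\to\infty}\limsup_{t\to\infty}\PP(|Z_t|>L)=0$.

\begin{maintheorem}
Assume \textup{(N)}. Under $\PP$, as $t\to\infty$, the following hold.
\begin{itemize}
\item[\textup{(i)}] \textup{(Localization and limiting distribution.)}
\[
\left(\frac{X_t}{q_{n_t}},\ \frac{X'_t}{q_{n_t}},\ \frac{\log a_{n_t}}{\log\log t}\right)\Rightarrow(B,B,U).
\]
In particular, $X_t'/X_t\to1$ in probability.
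\item[\textup{(ii)}] \textup{(Aging.)} Let $0<\gamma<1$ and $t'=\lfloor t\exp((\log t)^\gamma)\rfloor$. Then $X_t/X_{t'}$ converges in distribution to a variable which equals $1$ with probability $1-\gamma$ and $0$ with probability $\gamma$.
\item[\textup{(iii)}] \textup{(Localization window.)} If $\varphi$ is a step function, then $\log\big(|X_t-X'_t|/q_{n_t-1}\big)$ is tight. Consequently
\[
\frac{1}{\log\log t}\,\log\frac{|X_t|}{|X_t-X'_t|}\Rightarrow U.
\]
\end{itemize}
\end{maintheorem}
The events on which one of these expressions is undefined have probability tending to zero.

\begin{ese}
Let $\varphi$ be a step function with two steps. Then $f$ is a periodic tent and its first valley is already a trap. So $B=\Lambda-U'$, where $\Lambda$ is the length of the descending side and $U'$ is independent and uniform on $(0,1)$. The law of $\Lambda$ is that of $\{\xi_2-\xi_1\}$ under $\rho$, biased by the factor $\Lambda(1-\Lambda)$.

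If the two arcs have length $\frac12$, then $B$ is uniform on $[-\frac12,\frac12]$. If their lengths are irrational, then $\Lambda$ has density $6y(1-y)$, and $B$ has density
\[
1-3z^2+2|z|^3,\qquad -1\leq z\leq1.
\]
In both cases the limit is independent of the size of the jump.
\end{ese}

We shall derive the Main Theorem from the following statement about continued fractions, which does not require (N).

\begin{theorem}\label{thm:renewal}
Let $k=n_t-1$. As $t\to\infty$,
\[
\left(q_k\beta,\ (-1)^k,\ \frac{\log t-G_k}{G_{k+1}-G_k},\ \frac{\log a_{k+1}}{\log\log t}\right)\Rightarrow(\xi,\eps,W,U).
\]
Moreover, $q_k/q_{k-K}$ is tight for every fixed $K$.
\end{theorem}

\section{Ergodic Sums and Barrier Estimates}\label{sec:barriers}
All estimates in this section hold for every irrational $\alpha$ and every $x$. We repeatedly use the following observation. Attach to each point of a translate of $\frac1q\Z/\Z$ an arc of length at most $3/q$ containing it. These arcs cover $\T$ with bounded multiplicity, so
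\begin{equation}\label{eq:arcs}
\text{the variations of $\varphi$ on these arcs add up to at most $C$.}
\end{equation}
We also use the Denjoy--Koksma inequality \cite{Herman}: $|V(n+q_k)-V(n)|\leq\Var\varphi$ for all $n$ and $k$.

For $q\geq1$ let
\[
\varphi_q(u)=\sum_{i=0}^{q-1}\varphi\Big(\frac{u+i}{q}\Big).
\]
This function is $1$-periodic and has mean zero. Comparison with $\int\varphi$ gives $|\varphi_q|\leq\Var\varphi$. Let $\psi_q$ be its primitive with $\psi_q(0)=\Psi_{q\beta}(0)$.

Write $\varphi=\Psi_\beta'+\varphi^0$, where $\varphi^0$ is absolutely continuous on $\T$ and has mean zero. The contribution of $\Psi'_\beta$ to $\varphi_q$ is exactly $\Psi'_{q\beta}$, by the multiplication formula for the sawtooth function. The contribution of $\varphi^0$ tends to zero uniformly, since $\varphi^0$ is a limit in variation of trigonometric polynomials of mean zero. If $\varphi$ is a step function, then $\varphi^0=0$. Therefore
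\begin{equation}\label{eq:psi}
\lim_{q\to\infty}\|\psi_q-\Psi_{q\beta}\|_\infty=0,\qquad\text{and $\psi_q=\Psi_{q\beta}$ if $\varphi$ is a step function.}
\end{equation}

\begin{lem}[One block]\label{lem:block}
For every interval $I$ of $q_k$ consecutive integers, $R(I)M(I)\asymp e^{G_k}$. In particular,
\begin{equation}\label{eq:monotone}
G_j\leq G_k+C\qquad\text{for } j\leq k.
\end{equation}
\end{lem}
\begin{proof}
Write $p/q=p_k/q_k$ and $I=[n,n+q)$. Choose $0\leq i<q$ such that $x+n\alpha$ is within $1/q$ of $ip/q$ on $\T$. For $1\leq l\leq q$, the point $x+(n+l)\alpha$ is within $2/q$ of $(i+l)p/q$. By \eqref{eq:arcs},
\[
V(n+j)-V(n)=V_k(i+j)-V_k(i)+O(1),\qquad0\leq j<q.
\]
Moreover $V_k(j+q)-V_k(j)=\varphi_q(0)=O(1)$. So the sums of $e^{\pm V_k}$ over $[i,i+q)$ and over $[0,q)$ are comparable. This proves the first claim. The second follows because $R(I)M(I)$ increases with $I$.
\end{proof}

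The next lemma compares different blocks. Given $k$, write $q=q_k$, $A=A_k$, $\eps=(-1)^k$ and
\[
I_m=[mq,(m+1)q),\qquad f_k(z)=\eps\big(\psi_q(qx+\eps z)-\psi_q(qx)\big).
\]
The function $f_k$ is $1$-periodic, with Lipschitz constant at most $\Var\varphi$.

\begin{lem}[Coarse potential]\label{lem:coarse}
For all integers $|m|\leq2A$,
\[
R(I_m)\asymp R(I_0)\,e^{Af_k(m/A)},\qquad M(I_m)\asymp M(I_0)\,e^{-Af_k(m/A)}.
\]
\end{lem}
\begin{proof}
It is enough to show that $V(j+mq)-V(j)=Af_k(m/A)+O(1)$ for $0\leq j<q$. Let $p=p_k$ and $\theta=q\alpha-p=\eps/(Aq)$. For $m\geq0$,
\[
V(j+mq)-V(j)=\sum_{l=j+1}^{j+q}\ \sum_{i=0}^{m-1}\varphi\Big(x+\frac{lp}{q}+\Big(i+\frac lq\Big)\theta\Big).
\]
Since $0<l/q<2$, the term with indices $(l,i)$ differs from $\int_i^{i+1}\varphi(x+lp/q+w\theta)\,\de w$ by at most the variation of $\varphi$ on $x+lp/q+\theta[i,i+2]$. For fixed $l$, these errors add up to at most twice the variation on $x+lp/q+\theta[0,m+1]$, an arc of length at most $3/q$. By \eqref{eq:arcs}, the total error is $O(1)$. The integrals add up to
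\[
\int_0^m\varphi_q(qx+wq\theta)\,\de w=Af_k(m/A).
\]
For $m<0$, replace $\sum_{i=0}^{m-1}$ by $-\sum_{i=m}^{-1}$.
\end{proof}

\begin{cor}[Increments of the barriers]\label{cor:increments}
Let $\Delta_k=G_{k+1}-G_k$ and $H_k=\osc\psi_{q_k}$. Then
\[
-C\leq\Delta_k-a_{k+1}H_k\leq2\log a_{k+1}+C.
\]
\end{cor}
\begin{proof}
Let $a=a_{k+1}$. The interval $[0,q_{k+1})$ contains $I_0\cup\dots\cup I_{a-1}$ and is contained in $I_0\cup\dots\cup I_a$. The points $m/A$, $0\leq m<a$, are $3/A$-dense in $[0,1]$. Lemmata \ref{lem:block} and \ref{lem:coarse} therefore give $C^{-1}e^{AH_k}\leq e^{\Delta_k}\leq Ca^2e^{AH_k}$. Finally, $AH_k=aH_k+O(1)$ by \eqref{eq:A}.
\end{proof}

\begin{remark}
For the indicator of an arc of rational length, L.~Ro\c cadas and J.~Schoissengeier \cite{RS} gave a formula of this kind for the extreme values of the ergodic sums; see also \cite{Borda}. Extreme values alone do not suffice for us. They determine $G_k$ only up to $O(\log q_k)$, and the trap which holds the walk is shallower than that. This is why we keep $R$ and $M$ up to bounded factors.
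\end{remark}

\section{Reduction to a Renewal Problem}\label{sec:reduction}
\subsection{Return Probabilities}
The usual bound $P^n(X_t=n')\leq\mm(n')/\mm(n)$ compares single sites. We need one which compares whole blocks.

\begin{lem}\label{lem:heat}
Let $I$ be a finite interval, $n\in I$, $t\geq2$, and $\kappa=1/M(I)+R(I)/t$. For every finite $E\subset\Z$ and all $n_-<n<n_+$,
\begin{gather}
P^n(X_t\in E)^2\leq C\kappa\,M(E),\label{eq:heat}\\
P^n(T_{n_+}\leq t)\leq\frac{C\kappa t}{R([n,n_+))},\qquad P^n(T_{n_-}\leq t)\leq\frac{C\kappa t}{R([n_-,n))}.\label{eq:escape}
\end{gather}
\end{lem}
\begin{proof}
Let $z=1-1/t$ and $g(i)=\sum_{j\geq0}z^jP^n(X_j=i)/\mm(i)$. If $\Pi$ is the transition operator, reversibility gives $g\in\ell^2(\mm)$ and $(1-z\Pi)g=\one_{\{n\}}/\mm(n)$. Taking the scalar product with $g$, we obtain
\[
z\sum_ie^{-V(i)}\big(g(i+1)-g(i)\big)^2+(1-z)\sum_i\mm(i)g(i)^2=g(n).
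\]
Since $\sum_i\mm(i)g(i)=t$, some $i\in I$ has $g(i)\leq t/M(I)$. As $z\geq\frac12$, the Cauchy--Schwarz inequality gives
\[
g(n)\leq g(i)+\sqrt{2R(I)g(n)}\leq\frac{t}{M(I)}+R(I)+\frac{g(n)}2.
\]
Hence $g(n)\leq2\kappa t$ and, since $z^{-2t}\leq16$,
\begin{equation}\label{eq:green}
\sum_{j=0}^{2t}P^n(X_j=n)\leq32\,\mm(n)\kappa t.
\end{equation}
By the spectral theorem, $P^n(X_{2j}=n)$ is non-increasing in $j$. Thus
\[
\sum_i\frac{P^n(X_t=i)^2}{\mm(i)}=\frac{P^n(X_{2t}=n)}{\mm(n)}\leq32\kappa,
\]
and \eqref{eq:heat} follows from the Cauchy--Schwarz inequality. If $T_{n_\pm}\leq t$, then some visit to $n$ before time $t$ starts an excursion which reaches $n_\pm$. So \eqref{eq:escape} follows from \eqref{eq:green} and \eqref{eq:network}.
\end{proof}

\subsection{Trapping by a Large Partial Quotient}
In the next statement $\alpha$, $x$, $k$ and $t$ all vary along a sequence, whose index we omit. As before, $q=q_k$ and $A=A_k$.

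\begin{prop}\label{prop:trap}
Suppose that $A\to\infty$, that $f_k\to f$ uniformly, and that $(\log t-G_k)/A\to D>0$. Suppose that $(z_-,b,z_+)$ is a $D$-trap of $f$.
\begin{itemize}
\item[\textup{(a)}] For every $\delta>0$ we have $P(|X_t/q_{k+1}-b|>\delta)\to0$.
\item[\textup{(b)}] Suppose also that $k\to\infty$, and that there are $\eta>0$ and points $b_k\to b$ such that eventually
\begin{equation}\label{eq:corner}
f_k(z)-f_k(b_k)\geq\eta|z-b_k|\qquad\text{for } z\in[z_-,z_+].
\end{equation}
Then $\lim_{L\to\infty}\limsup P(|X_t-b_kAq|>Lq)=0$. Moreover, for each $K\geq2$,
\[
\limsup\ \sup_EP(X_t\in E)\leq CK^{-1/2},
\]
where $E$ runs over the intervals of $q_{k-K}$ consecutive integers.
\end{itemize}
\end{prop}
\begin{proof}
We treat $b>0$; for $b<0$ exchange left and right. In case (a) put $b_k=b$. Let $n_\pm=q\lfloor Az_\pm\rfloor$, $n_0=q\lfloor Ab_k\rfloor$ and $I=[n_0,n_0+q)$. By Lemmata \ref{lem:block} and \ref{lem:coarse},
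\begin{equation}\label{eq:product}
M(I_m)R(I_{m'})\asymp\exp\big(G_k+Af_k(m'/A)-Af_k(m/A)\big),\qquad|m|,|m'|\leq2A.
\end{equation}
Also $t=\exp(G_k+A(D+o(1)))$.

\emph{The walk reaches the bottom.} By \eqref{eq:network}, Lemma \ref{lem:coarse} and (T2),
\[
P(T_{n_-}<T_{n_0})=\frac{R([0,n_0))}{R([n_-,n_0))}\leq\exp\Big(A\big(\max_{[0,b]}f-f(z_-)+o(1)\big)\Big)\to0.
\]
By \eqref{eq:network}, the expected number of visits to a site $i<n_0$ before $T_{n_0}$ is at most $\mm(i)R([i,n_0))$. Let $D'<D$ be the largest of the differences in (T3). Summing \eqref{eq:product} over $O(A^2)$ pairs of blocks, we see that the expectation of $\min(T_{n_-},T_{n_0})$ is at most
\[
\sum_{n_-<i<n_0}\mm(i)R([i,n_0))\leq\exp\big(G_k+A(D'+o(1))\big)=o(t).
\]
Hence $P(T_{n_0}\leq t/2)\to1$. By the strong Markov property, it remains to estimate the law of $X_j$ under $P^{n_0}$, uniformly for $t/2\leq j\leq t$.

\emph{The walk stays in the trap.} Apply Lemma \ref{lem:heat} with the interval $I$ and the time $j$. Since $R(I)M(I)\asymp e^{G_k}\leq t$, we have $\kappa\leq C/M(I)$. Bound the resistances in \eqref{eq:escape} from below by those of the blocks adjacent to $n_\pm$. By \eqref{eq:product} and (T2),
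\[
P^{n_0}(T_{n_\pm}\leq t)\leq\exp\Big(A\big(D-f(z_\pm)+f(b)+o(1)\big)\Big)\to0.
\]
Together with \eqref{eq:heat}, this yields
\begin{equation}\label{eq:gibbs}
P(X_t\in E)\leq C\left(\frac{M(E\cap[n_-,n_+])}{M(I)}\right)^{1/2}+o(1),
\end{equation}
uniformly in $E\subset\Z$.

\emph{Proof of} (a). Take $E=\{n:|n-n_0|>\delta Aq\}$. By (T1) and Lemma \ref{lem:coarse}, the ratio in \eqref{eq:gibbs} is exponentially small in $A$. Since $q_{k+1}/(Aq)\to1$, part (a) follows.

\emph{Proof of} (b). By \eqref{eq:corner} and Lemma \ref{lem:coarse}, every block $I_m$ within distance $2q$ of $[n_-,n_+]$ satisfies
\begin{equation}\label{eq:decay}
M(I_m)\leq Ce^{-\eta|m-Ab_k|}M(I).
\end{equation}
The first assertion follows by inserting a geometric series in \eqref{eq:gibbs}.

Now let $E$ be an interval of $q_{k-K}$ integers which meets $[n_-,n_+]$. Consider the translates $E+q_l$, where $l=k-K,k-K+2,\dots$ and $l\leq k-2$. There are $\lfloor K/2\rfloor$ of them. They are disjoint, because $q_{l+2}-q_l\geq q_{l+1}\geq|E|$. They lie in the interval of length $q_k$ starting at $\min E$, whose mass is at most $CM(I)$ by \eqref{eq:decay}. By the Denjoy--Koksma inequality, each has mass at least $e^{-\Var\varphi}M(E)$. Hence $M(E)\leq CM(I)/K$, and \eqref{eq:gibbs} gives the second assertion.
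\end{proof}

\subsection{Conditional Equidistribution of the Profiles}
To apply Proposition \ref{prop:trap} at $k=n_t-1$, we must know how $q_k\beta$ is distributed just before the renewal time. We shall use the following result on short windows of indices, which is proven in Appendix A. For a continuous function $F$ on $\T^J\times\{\pm1\}$, set
\[
F_k=F\big(q_k\beta,(-1)^k\big),\qquad\langle F\rangle=\frac1{\log2}\int\frac{F(\xi,1)+F(\xi,-1)}2\,\de\rho(\xi).
\]

\begin{prop}\label{prop:equi}
Fix $F$ and $\eta>0$, and let $\ell=\lceil(\log N)^2\rceil$. Outside an event of probability $O_{F,\eta}(N^{-3})$ we have, for all $0\leq k\leq N$,
\[
\left|\EE\Big[\frac1\ell\sum_{j=1}^{\ell}(1+r_{k+j})F_{k+j}\ \Big|\ \F_k\Big]-\langle F\rangle\right|\leq\eta.
\]
\end{prop}

For rational $\beta$, the limiting frequencies of $q_k\beta$ go back to P.~Sz\"usz \cite{Szusz}, and Borda \cite{Borda} proved exponential mixing. Proposition \ref{prop:equi} applies to every $\beta$.

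\section{Proof of the Limit Theorems}\label{sec:proof}
Let $s=\log t$ and $Y_k=s-G_k$, so that $Y_0=s$, $Y_k\leq s$ and $n_t=\min\{k:Y_k<0\}$. Put $c_k=(1+r_k)H_k$. We first note that
\begin{equation}\label{eq:tail}
\Delta_k\geq-C,\qquad\PP(\Delta_k>z\mid\F_k)=\frac{c_k}{z}+O(z^{-3/2})\quad(z\geq1).
\end{equation}
Indeed, \eqref{eq:density} gives $\PP(a_{k+1}>z\mid\F_k)=(1+r_k)/z+O(z^{-2})$ for $z>0$, and $H_k$ is bounded and $\F_k$-measurable. For large $z$, Corollary \ref{cor:increments} gives $|\Delta_k-a_{k+1}H_k|\leq\sqrt z$ outside an event of conditional probability $O(e^{-\sqrt z/2})$. This proves \eqref{eq:tail}.

Fix $0<\gamma<1$ and define
\[
y=s^\gamma,\qquad\tau=\min\{k:Y_k<y\},\qquad
\omega_k=\begin{cases}1/Y_k&\text{if }k<\tau,\\0&\text{otherwise,}\end{cases}\qquad Z=\EE\sum_{k\geq0}\omega_k.
\]
The weight $\omega_k$ is $\F_k$-measurable and at most $1/y$. Since $G_k\geq(k-1)\log2$, we have $\tau\leq n_t\leq N:=\lceil2s\rceil+2$, so $Z$ is finite. In the next three lemmata, $s\to\infty$ with $\gamma$ fixed.

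\begin{lem}[Averaging]\label{lem:average}
For every continuous $F$,
\[
\EE\sum_k\omega_kc_kF_k=\langle HF\rangle\,Z+o(Z+1).
\]
\end{lem}
\begin{proof}
The weights vary slowly. If $k+1<\tau$, then
\[
|\omega_{k+1}-\omega_k|=\frac{|\Delta_k|}{Y_kY_{k+1}}\leq\frac{\omega_k}{y}\,|\Delta_k|\one_{\{\Delta_k\leq s\}},
\]
and $\EE[|\Delta_k|\one_{\{\Delta_k\leq s\}}\mid\F_k]\leq C\log s$ by \eqref{eq:tail}. The only other non-zero difference occurs at $k=\tau-1$ and is at most $1/y$. Thus
\begin{equation}\label{eq:slow}
\EE\sum_k|\omega_{k+1}-\omega_k|\leq\frac{C(Z+1)\log s}{y}.
\end{equation}
Let $g_k=(1+r_k)H(q_k\beta)F_k$. By \eqref{eq:psi}, $g_k-c_kF_k\to0$ as $k\to\infty$, uniformly in $\alpha$. Since $\omega_k\leq1/y$, replacing $c_kF_k$ by $g_k$ costs $o(Z+1)$.

Next replace $g_k$ by $\ell^{-1}\sum_{j=1}^\ell g_{k+j}$, with $\ell=\lceil(\log N)^2\rceil$. By a shift of the summation index and \eqref{eq:slow}, this costs $O_F(\ell(Z+1)y^{-1}\log s)=o(Z+1)$.

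Finally, condition the $k$-th term on $\F_k$ and apply Proposition \ref{prop:equi} to $HF$. The result differs from $\langle HF\rangle Z$ by at most $\eta Z+O_{F,\eta}(N^{-2})$, and $\eta$ is arbitrary.
\end{proof}

\begin{lem}[The crossing step]\label{lem:cross}
The quantity $Z$ remains bounded. For continuous $F$ and $0<w\leq1$,
\[
\EE\big[F_{\tau-1};\ Y_\tau<0,\ Y_{\tau-1}<w\Delta_{\tau-1}\big]=w\,\frac{\langle HF\rangle}{\langle H\rangle}\,\PP(Y_\tau<0)+o(1).
\]
\end{lem}
\begin{proof}
The variable on the left equals $\sum_{k<\tau}F_k\one_{\{\Delta_k>Y_k/w\}}$. By \eqref{eq:tail} and Lemma \ref{lem:average}, its expectation is
\[
w\,\EE\sum_k\omega_kc_kF_k+O_F(Zy^{-1/2})=w\langle HF\rangle Z+o(Z+1).
\]
For $F=1$ and $w=1$ this reads $\PP(Y_\tau<0)=\langle H\rangle Z+o(Z+1)$. Since $\langle H\rangle>0$, both claims follow.
\end{proof}

\begin{lem}[Probability of a direct crossing]\label{lem:mart}
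We have $\PP(Y_\tau<0)\to1-\gamma$.
\end{lem}
\begin{proof}
Let $h(z)=1/\log\max(z,y/2)$ for $z\geq0$, and $h(z)=0$ for $z<0$. We claim that, on $\{k<\tau\}$,
\begin{equation}\label{eq:mart}
\EE\big[h(Y_{k+1})-h(Y_k)\mid\F_k\big]=O\Big(\frac{1}{Y_k\log^2y}\Big).
\end{equation}
Write $Y=Y_k\geq y$ and $\Delta=\Delta_k$. We work conditionally on $\F_k$ and distinguish three ranges.

If $\Delta\leq Y/2$, Taylor's formula gives
\[
h(Y-\Delta)-h(Y)=\frac{\Delta}{Y\log^2Y}+O\Big(\frac{\Delta^2}{Y^2\log^2Y}\Big).
\]
By \eqref{eq:tail}, $\EE[\Delta;\Delta\leq Y/2]=c_k\log Y+O(1)$ and $\EE[\Delta^2;\Delta\leq Y/2]=O(Y)$. So this range contributes $c_k/(Y\log Y)+O(1/(Y\log^2Y))$.

If $\Delta>Y$, the increment of $h$ is $-1/\log Y$. This range contributes $-c_k/(Y\log Y)+O(Y^{-3/2})$, and the two main terms cancel.

If $Y/2<\Delta\leq Y$, the increment lies between $0$ and $\log\big(Y/\max(Y-\Delta,1)\big)\big/\log^2(y/2)$. By \eqref{eq:tail}, the expectation of the numerator over this range is
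\[
\int_0^{\log Y}\PP\big(Y/2<\Delta\leq Y,\ Y-\Delta<Ye^{-z}\big)\,\de z\leq C\int_0^{\log Y}\Big(\frac{e^{-z}}{Y}+Y^{-3/2}\Big)\de z\leq\frac CY.
\]
This proves \eqref{eq:mart}.

Summing over $k<\tau$ and using the boundedness of $Z$, we get $\EE\,h(Y_\tau)=1/\log s+O(1/\log^2y)$. On the other hand, $h(Y_\tau)$ vanishes if $Y_\tau<0$, and lies between $1/\log y$ and $1/\log(y/2)$ otherwise. Since $\log y=\gamma\log s$, it follows that $\PP(Y_\tau\geq0)\to\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:renewal}]
Let $k=n_t-1$, and let $\mathcal E_\gamma$ be the event $\{Y_\tau<0\}$ for the parameter $\gamma$. On this event $\tau=n_t$. By \eqref{eq:monotone}, for $0<\gamma'<\gamma$ and large $s$,
\[
\mathcal E_\gamma\subset\{Y_k\geq s^\gamma\}\subset\mathcal E_{\gamma'}.
\]
Apply Lemmata \ref{lem:cross} and \ref{lem:mart} with $F\geq0$, and let $\gamma'\uparrow\gamma$. We obtain
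\[
\EE\big[F_k;\ Y_k<w\Delta_k,\ Y_k\geq s^\gamma\big]\to(1-\gamma)\,w\,\frac{\langle HF\rangle}{\langle H\rangle}.
\]
The last ratio is the expectation of $F(\xi,\eps)$. Therefore
\[
\big(q_k\beta,\ (-1)^k,\ Y_k/\Delta_k,\ \log Y_k/\log s\big)\Rightarrow(\xi,\eps,W,U).
\]
In particular $\Delta_k\to\infty$ in probability. By Corollary \ref{cor:increments} and \eqref{eq:psi}, it follows that $a_{k+1}\to\infty$ and $\Delta_k/a_{k+1}-H(q_k\beta)\to0$ in probability. Since $W$ and $H(\xi)$ are almost surely positive, $\log a_{k+1}-\log Y_k$ is tight. This proves the first assertion.

For the second, fix $i\geq0$ and $L\geq1$. By \eqref{eq:tail}, then \eqref{eq:slow}, and then \eqref{eq:density},
\begin{align*}
\PP(\mathcal E_\gamma,\ k>i,\ a_{k-i}>L)&\leq C\,\EE\sum_{j>i}\omega_j\one_{\{a_{j-i}>L\}}\\
&=C\,\EE\sum_{j>i}\omega_{j-i-1}\one_{\{a_{j-i}>L\}}+o(1)\leq\frac{CZ}{L}+o(1).
\end{align*}
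Letting $t\to\infty$, then $L\to\infty$, and then $\gamma\to0$, we see that $a_{k-i}$ is tight. Hence so is $q_k/q_{k-K}\leq\prod_{i<K}(a_{k-i}+1)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $k=n_t-1$. Since $q_k$ depends only on $\alpha$, the point $q_kx$ is uniform on $\T$ and independent of $\alpha$. So we may append $q_kx$ and $1/n_t$ to the vector in Theorem \ref{thm:renewal}, with limits $u$ and $0$.

Fix a sequence of times tending to infinity. By Skorokhod's theorem, we may realize these vectors on one probability space so that they converge almost surely. For each time, we then sample $(\alpha,x)$ from its conditional law given the vector. By \eqref{eq:psi} and Corollary \ref{cor:increments}, almost surely
\[
A_k=s^{U+o(1)}\to\infty,\qquad f_k\to f\text{ uniformly},\qquad\frac{\log t-G_k}{A_k}\to WH(\xi),
\]
with $f$ as in \eqref{eq:B}. By (N), the function $f$ almost surely has a $WH(\xi)$-trap with middle point $B$.

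\textbf{(i)} Apply Proposition \ref{prop:trap}(a) to $X$ and to $X'$, and use dominated convergence.

\textbf{(ii)} We have $\log t'=s+s^\gamma+o(1)$. On $\{U>\gamma\}$, the ratio $(\log t'-\log t)/A_k$ tends to zero. So Proposition \ref{prop:trap}(a) applies to $t'$ with the same $k$ and the same trap. Both $X_t/q_{n_t}$ and $X_{t'}/q_{n_t}$ tend to $B\neq0$, and $X_t/X_{t'}\to1$ in probability on this event.

On $\{U<\gamma\}$ we have $G_{n_t}-s\leq\Delta_k=O(A_k)=o(s^\gamma)$. Hence $n_{t'}>n_t$ eventually, and
\[
\left|\frac{X_t}{X_{t'}}\right|\leq\frac{|X_t|}{q_{n_t}}\cdot\frac{q_{n_{t'}}}{|X_{t'}|}\cdot\frac{1}{a_{n_{t'}}}.
\]
By (i) at the times $t$ and $t'$, the first two factors are tight and the third tends to zero in probability. The two events have probabilities $1-\gamma$ and $\gamma$, which proves (ii).

\textbf{(iii)} Let $\varphi$ be a step function. We check \eqref{eq:corner}. By \eqref{eq:psi}, $f_k$ is piecewise linear, with nodes determined by the points $q_k\beta_j$. If $\beta_i-\beta_j$ is irrational, then $\xi_i\neq\xi_j$ almost surely. If it is rational, then $q_k(\beta_i-\beta_j)$ ranges over a finite set and so eventually equals $\xi_i-\xi_j$. Thus distinct nodes do not merge in the limit, and the slopes of $f_k$ converge to those of $f$. The latter are non-zero by (N).

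Let $b_k$ be the node of $f_k$ which tends to $B$. The convergence of the slopes gives \eqref{eq:corner} in a fixed neighbourhood of $B$. Uniform convergence and (T1) give it on the rest of $[z_-,z_+]$, with a smaller $\eta$.

Now apply Proposition \ref{prop:trap}(b) to the two independent walkers and integrate, using Fatou's lemma. We find that $|X_t-X'_t|/q_k$ is tight, and that
\[
\limsup_{t\to\infty}\PP\big(|X_t-X'_t|<q_{k-K}\big)\leq CK^{-1/2}.
\]
Since $q_k/q_{k-K}$ is tight for each $K$, so is $\log(|X_t-X'_t|/q_k)$. The last assertion follows from (i), because $a_{n_t}\leq q_{n_t}/q_k\leq a_{n_t}+1$.
\end{proof}

\begin{remark}
Condition (N) cannot be dropped. Let $\varphi=\one_{[0,1/3)}-\one_{[1/3,2/3)}$. With positive limiting probability, $k=n_t-1$ is even, $q_k\equiv1\pmod3$, and $\{q_kx\}\in(\frac23,1)$. The origin then lies in a flat bottom of $f_k$, of length $\frac13$.

Apply Lemma \ref{lem:heat} with $n=0$ and with $I$ the union of the blocks meeting this bottom. Then $M(I)\asymp AM(I_0)$, and $R(I)M(I)\asymp A^2e^{G_k}$, which is $o(t)$ in probability. By \eqref{eq:escape}, the walk stays in $[-q_{k+1},q_{k+1}]$ with high probability. By \eqref{eq:heat}, every subinterval of length $\delta q_{k+1}$ has probability at most $C\sqrt\delta$. So on this event the walk is not localized.
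\end{remark}

\section*{Appendix A}
We begin with a lemma which replaces a Diophantine condition. Let $\|\cdot\|$ denote the distance to the nearest integer.

\begin{lem}\label{lem:bohr}
Let $\chi\notin\Z$ and $\delta=N^{-4}\leq\|\chi\|$. Then
\[
\PP\big(\max(\|q_k\chi\|,\|q_{k-1}\chi\|)<\delta\ \text{ for some }0\leq k\leq N\big)=O(N^{-3}).
\]
\end{lem}
\begin{proof}
Call such an index $k$ \emph{bad}. Since $q_0=1$, a bad index is at least $2$. Let $S_Q=\{1\leq q\leq Q:\|q\chi\|<\delta\}$.

Suppose that $S_Q$ contains coprime integers $q,q'$. Let $p,p'$ be the integers nearest to $q\chi,q'\chi$. The vectors $(q,q\chi-p)$ and $(q',q'\chi-p')$ are linearly independent. Otherwise $p/q=p'/q'$ would be an integer, and $\|\chi\|<\delta$. So the points of the unimodular lattice $\{(q,q\chi-p):p,q\in\Z\}$ in $[-Q,Q]\times[-\delta,\delta]$ are not collinear. Pick's formula for their convex hull gives $|S_Q|\leq CQ\delta$.

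The coprime pair $(q_{k-1},q_k)$ determines the word $(a_1,\dots,a_k)$, including its length, up to two possibilities. The cylinder of this word has measure at most $q_k^{-2}$. Therefore the probability that some bad $k$ has $Q/2<q_k\leq Q$ is either zero or at most $8|S_Q|^2/Q^2\leq C\delta^2$.

Summing over dyadic $Q\leq2\exp(N^4)$ gives $O(N^{-4})$. Finally, $\EE\log q_N\leq\sum_{i\leq N}\EE\log(a_i+1)\leq CN$, so $\PP(\log q_N>N^4)=O(N^{-3})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equi}]
By uniform approximation and linearity, we may assume that $F(\xi,\eps)=e(\mathbf n\cdot\xi)\one_{\{\eps=\eps_0\}}$. Put $\chi=\mathbf n\cdot\beta$. By \eqref{eq:rho},
\begin{equation}\label{eq:target}
\langle F\rangle=\lambda\sum_{d:\ d\chi\in\Z}\frac{\mu(d)}{d^2}.
\end{equation}
We first rewrite the conditional expectation as a sum over reduced fractions, and then evaluate that sum. All errors are uniform in $k$ and in $a_1,\dots,a_k$.

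\emph{Step 1.} Condition on $\F_k$. Let $w$ be the density \eqref{eq:density} of $z=[a_{k+1},a_{k+2},\dots]$. It is monotone, at most $2$, and has Lipschitz constant at most $4$. If $u_j/v_j$ are the convergents of $z$, then
\[
q_{k+j}=v_jq_k+u_jq_{k-1},\qquad r_{k+j}=\frac{v_{j-1}}{v_j}+O(2^{-j}).
\]
Let $Q=e^{\lambda\ell}$, and let $\nu$ be the number of $j\geq1$ with $v_j\leq Q$. The ratio $\nu/\ell$ is bounded, and by L\'evy's theorem it tends to $1$ for almost every $z$. Since $w\leq2$, replacing the range $j\leq\ell$ by $j\leq\nu$ changes the expected sum by $o(\ell)$.

A cylinder of rank $j$ has $u_j/v_j$ as an endpoint and has length $1/(v_j(v_j+v_{j-1}))$. Multiplied by $1+v_{j-1}/v_j$, this length becomes $v_j^{-2}$. Each reduced fraction in $(0,1)$ has two continued fraction expansions, one of even and one of odd length. So it arises from exactly one cylinder with $(-1)^{k+j}=\eps_0$. Writing $\zeta=(q_k\chi,q_{k-1}\chi)$, we conclude that
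\begin{align}
\EE\Big[\sum_{j=1}^\ell(1+r_{k+j})F_{k+j}\ \Big|\ \F_k\Big]
&=\sum_{\substack{1\leq u\leq v\leq Q\\\gcd(u,v)=1}}\frac{w(u/v)}{v^2}\,e(v\zeta_1+u\zeta_2)+o(\ell)\nonumber\\
&=\sum_{d\geq1}\frac{\mu(d)}{d^2}\,\Sigma(d\zeta,Q/d)+o(\ell),\label{eq:mobius}
\end{align}
where
\[
\Sigma(\vartheta,Q')=\sum_{1\leq u\leq v\leq Q'}\frac{w(u/v)}{v^2}\,e(v\vartheta_1+u\vartheta_2).
\]

\emph{Step 2.} We always have $|\Sigma(d\zeta,Q/d)|\leq C\ell$. So the terms of \eqref{eq:mobius} with $d>d_0$ contribute $O(\ell/d_0)$. Fix $d_0$ and let $d\leq d_0$.

If $d\chi\in\Z$, then $d\zeta\in\Z^2$. Since $\int_0^1w=1$, comparison with Riemann sums gives $\Sigma(d\zeta,Q/d)=\log(Q/d)+O(1)=\lambda\ell+O_{d_0}(1)$.

Suppose that $d\chi\notin\Z$. Write $\vartheta=d\zeta$ and $\|\vartheta\|=\max(\|\vartheta_1\|,\|\vartheta_2\|)$. By Lemma \ref{lem:bohr}, outside an event of probability $O(N^{-3})$ we have $\|\vartheta\|\geq N^{-4}$ for all $k\leq N$, provided $N$ is large. Consider the part of $\Sigma$ with $L\leq v<2L$. It lies on $O(L)$ horizontal lines and on $O(L)$ vertical lines. On each line, the weight $w(u/v)/v^2$ has supremum and variation $O(L^{-2})$. Summation by parts, in the variable whose frequency attains $\|\vartheta\|$, bounds this part by $C\min\big(1,1/(L\|\vartheta\|)\big)$. Summing over dyadic $L$, we get
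\[
|\Sigma(d\zeta,Q/d)|\leq C\big(1+\log(1/\|\vartheta\|)\big)=O(\log N)=o(\ell).
\]

Thus, outside an event of probability $O(d_0N^{-3})$, the right-hand side of \eqref{eq:mobius} equals $\ell\big(\langle F\rangle+O(1/d_0)+o(1)\big)$ for all $k\leq N$, by \eqref{eq:target}. Choosing $d_0$ large in terms of $\eta$ completes the proof.
\end{proof}

\end{document}
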